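\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Liouville theorem with periodic measures]{Liouville theorem for the parabolic Monge-Amp\`ere equation with a periodic measure and without uniform bounds on the time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an ancient solution of $-u_t\det D_x^2u=\mu$, where $\mu\ne0$ is any nonnegative measure periodic in space and time. We prove that $u$ is a polynomial plus a periodic function as soon as $u(x,-1)-u(x,0)=O(|x|^\epsilon)$ for some $\epsilon$ below a positive dimensional threshold. Nearly quadratic growth of $u(\cdot,0)$ from below also suffices. Earlier results require $m_1\le-u_t\le m_2$ everywhere, even for constant data. The threshold equals $1$ when $n=1$. Examples show that it is smaller than $1$ for $n\ge2$ and tends to $0$ as $n\to\infty$. We also characterize the measures that admit periodic solutions.

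\medskip
\noindent\textbf{Keywords:} parabolic Monge-Amp\`ere equation, Liouville theorem, periodic measure, strong maximum principle.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35K96, 35B53, 35B27.
\end{abstract}
\maketitle

\section{introduction}

We study the rigidity of ancient solutions, and the existence of periodic solutions, for Krylov's \cite{k76} parabolic Monge-Amp\`ere equation
\begin{equation}\label{pma}
-u_t\det D_x^2u=\mu.
\end{equation}
Here $\mu$ is a \emph{periodic measure}, that is, a nonzero nonnegative Radon measure on $\R^{n+1}$ invariant under $\Z^{n+1}$. We write $\bar\mu:=\mu([0,1)^{n+1})$ and $\R^{n+1}_-:=\R^n\times(-\infty,0]$. By a p-convex function we mean a continuous function that is convex in $x$ and nonincreasing in $t$. Solutions are p-convex, and \eqref{pma} is understood in the generalized sense recalled in Section \ref{lemmas}. This includes classical $C^{2,1}$ solutions.

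Our main result is the following Liouville theorem.

\begin{theorem}\label{liouville}
For every $n\ge1$ there is $\epsilon_n\in(0,1]$, with $\epsilon_1=1$, having the following property. Let $0\le\epsilon<\epsilon_n$, let $\mu$ be a periodic measure, and let $u$ solve \eqref{pma} in $\R^{n+1}_-$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $u(x,-1)-u(x,0)=O(|x|^\epsilon)$ as $|x|\to\infty$.
\item[(ii)] $u(x,0)/|x|\to\infty$ as $|x|\to\infty$, and $|\{u(\cdot,0)<H\}|=O(H^{\frac{n+\epsilon}2})$ as $H\to\infty$.
\item[(iii)] There are $\tau>0$, $b\in\R^n$, a positive definite matrix $A$ with $\tau\det A=\bar\mu$, and a continuous $\Z^{n+1}$-periodic function $\xi$, such that
\[
u(x,t)=-\tau t+\tfrac12x'Ax+b\cdot x+\xi(x,t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (i) holds if $-u_t$ is bounded above on $\R^n\times[-1,0]$. Condition (ii) holds if $u(x,0)\ge c|x|^{2n/(n+\epsilon)}$ for large $|x|$, and it involves only one time slice. By a linear change of variables, $\Z^{n+1}$ can be replaced by the product of any lattice in $x$ and any lattice in $t$.
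\end{remark}

The closest earlier result is due to Yan-Bao \cite{yb}. They obtained (iii) for classical solutions when $\mu$ has a positive $C^{2+\alpha,1+\alpha/2}$ density and
\begin{equation}\label{ut}
0<m_1\le-u_t\le m_2\quad\text{in}\quad\R^{n+1}_-.
\end{equation}
Constant data had been treated by Guti\'errez-Huang \cite{gh98}, and time-independent periodic data by Zhang-Bao \cite{zb18}, also under \eqref{ut}. Theorem \ref{liouville} removes all regularity and positivity assumptions on the data. It also removes the lower bound in \eqref{ut}, and it replaces the upper bound by a growth condition over a single period. To our knowledge it is new even for $-u_t\det D_x^2u=1$.

For the elliptic equation, the decomposition into a quadratic polynomial and a periodic function was proved by Caffarelli-Li \cite{cl04} for positive H\"older densities, by Li-Lu \cite{ll} for densities bounded between positive constants, and by Jin-Li-Tran-Tu \cite{jltt} for all periodic measures. See Hu-Tu \cite{ht} for the complex equation. The real elliptic theorems correspond to solutions of the form $u(x)-t$, for which (i) is automatic.

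Our second result determines when periodic solutions exist.

\begin{theorem}\label{existence}
Let $\mu$ be a periodic measure, $\tau>0$, and $A$ positive definite. Equation \eqref{pma} has a solution $-\tau t+\frac12x'Ax+\xi$ in $\R^{n+1}$ with $\xi$ periodic if and only if
\[
\tau\det A=\bar\mu\quad\text{and}\quad\mu(\R^n\times\{t\})=0\ \text{ for all }t.
\]
The function $\xi$ is unique up to an additive constant, and $\osc\xi\le\tau+\tr A$.
\end{theorem}

For smooth positive densities this is due to Yan-Bao \cite{yb}. The elliptic versions are in Li \cite{l90} and \cite{jltt}.

Some hypothesis on $u$ is needed in Theorem \ref{liouville}, as the separated solutions of Guti\'errez-Huang \cite{gh98} and An-Bao-Liu \cite{abl} show. The case $n=1$ suggests that any $\epsilon<1$ might be allowed. This is false in every higher dimension.

\begin{theorem}\label{sharp}
The equation $-u_t\det D_x^2u=1$ has the following solutions in $\R^{n+1}_-$, none of which satisfies \textup{(iii)}.
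\begin{enumerate}
\item[(a)] For $n\ge1$, a smooth solution with $1\le-u_t\le2+|x|$.
\item[(b)] For $n\ge2$, a generalized solution with $0\le-u_t\le C|x|^{\gamma_n}$ and $u(x,0)=c|x|^{2-\gamma_n/n}$, where $0<\gamma_n<1$ and $\gamma_n\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus the lower bound in \eqref{ut} alone does not give rigidity, $\epsilon_1=1$ is optimal, and no positive exponent works in all dimensions. For $n\ge2$ our $\epsilon_n$ comes from a compactness argument, and we do not determine its optimal value.

The rest of the paper is arranged as follows. Section \ref{lemmas} contains basic estimates. Section \ref{secex} proves Theorem \ref{existence}, together with a strong maximum principle for arbitrary measures. A strong maximum principle for generalized solutions of the elliptic equation was proved by Jian-Tu \cite{jt}. Section \ref{secas} shows that $u$ is close to a polynomial along a sequence of large scales. The key point there is that blow-down limits are concave in $t$, which is a weak form of the differential Harnack inequality of Chow \cite{chow} and Andrews \cite{and}. Section \ref{secli} completes the proof of Theorem \ref{liouville}. It uses an improvement of flatness in the spirit of Avellaneda-Lin \cite{al} and Savin \cite{sav}, the perturbed test functions of Evans \cite{ev}, and a sliding argument (compare Moser-Struwe \cite{ms}). Section \ref{secsh} proves Theorem \ref{sharp}. The solutions in (b) are modelled on the focusing solutions of Aronson-Graveleau \cite{ag} for the porous medium equation.

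We use the following notation. Points of $\R^{n+1}$ are written $X=(x,t)$. A \emph{plane} is a function $\ell(x)=p\cdot x-z$, and sets of planes are measured by $dp\,dz$. A function is \emph{coercive} if it tends to $+\infty$ as $|x|\to\infty$. The parabolic boundary of $G\times(s,t)$ is $(\overline G\times\{s\})\cup(\partial G\times[s,t])$. We set
\[
\Q:=\left\{P=-\tau t+\tfrac12x'Ax+b\cdot x+c:\ A>0,\ \tau\det A=1\right\},
\]
and for $P\in\Q$ and $h>0$,
\[
\kappa(P):=\tau+\tr A,\qquad\CC_h(P):=\{(x,t):x'Ax<h,\ \tau|t|<h\}.
\]
Finally, $\chi_k$ is an even mollifier of radius $1/k$, in $\R^n$ or in $\R^{n+1}$.

\section{some lemmas related to the Monge-Amp\`ere measure}\label{lemmas}

Let $u$ be p-convex on $D\times I$, where $D$ is open and convex and $I$ is an interval. A plane $\ell$ \emph{touches} $u$ at $(x,t)$ if $\ell\le u(\cdot,t)$ and $\ell(x)=u(x,t)$. Let $\PP_u(E)$ be the set of planes touching $u$ at some point of $E$, and put $\M u(E):=|\PP_u(E)|$. Equation \eqref{pma} means $\M u=\mu$. We recall three standard facts (see \cite{ww93,gh01}), with their reasons.

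First, \emph{almost every plane touches $u$ at no more than one point}. For fixed $p$, the monotone function $t\mapsto\sup_x(p\cdot x-u(x,t))$ takes only countably many values twice, which deals with different times. Next consider the planes that touch $u$ simultaneously in two given disjoint closed balls. The difference of two such planes cannot be positive on one ball and negative on the other. So this set of planes has no density point, and it is null. Consequently $\M u$ is a Radon measure. It charges no time slice, since the planes touching at a given time lie on a graph.

Second, \emph{$\M u_k\rightharpoonup\M u$ if $u_k\to u$ locally uniformly}. Indeed, $\limsup\PP_{u_k}(E)\subset\PP_u(E)$ for compact $E$. For open $E$, a plane whose only touching point with $u$ lies in $E$ belongs to $\PP_{u_k}(E)$ for large $k$.

Third, $\M u=-u_t\det D_x^2u\,dxdt$ for $u\in C^{2,1}$. This follows from mollification and the area formula for $(D_xu,\,x\cdot D_xu-u)$.

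In the next two lemmas $G$ is bounded, open and convex, and the functions are p-convex on $D\times[s,t]$ with $\overline G\subset D$.

\begin{lemma}\label{comparison}
Let $u\ge\tilde u$ on the parabolic boundary of $G\times(s,t)$, and let $E:=\{u<\tilde u\}\cap(G\times(s,t])$. Then $\M\tilde u(E)\le\M u(E)$. If $\M u\le\M\tilde u$, then $E=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that a plane touches $\tilde u$ at exactly one point, and that this point lies in $E$. The plane exceeds $u$ there. So it first meets $u$ at an earlier time, when it lies strictly below $\tilde u$. Hence it belongs to $\PP_u(E)$, which proves the inequality.

If $E\neq\emptyset$, decrease $t$ so that $E$ contains a point $(x,t)$. The planes with $\ell<\tilde u(\cdot,t)$ on $\overline G$ and $\ell(x)>u(x,t)$ form a nonempty open subset of $\PP_u(E)\setminus\PP_{\tilde u}(E)$. Thus $\M\tilde u(E)<\M u(E)$.
\end{proof}

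For $x\in G$ let $\rho_G(x):=\sup\{r:x+r(G-G)\subset G\}\le1$. Let $G'$ be the dilate of $G$ by $\frac12$ about the center of its John ellipsoid.

\begin{lemma}\label{alex}
The following hold with $C=C(n)$.

\textup{(a)} If $\psi=\psi(x)$ is convex and $u\ge\psi$ on the parabolic boundary of $G\times(s,t)$, then for $x\in G$,
\[
(\psi(x)-u(x,t))_+^{n+1}\le C\rho_G(x)\,|G|\,\M u(G\times(s,t)).
\]

\textup{(b)} If $\osc_Gu(\cdot,t)\le h$ and $u(\cdot,s)-u(\cdot,t)\le d$ in $G$, then
\[
|G|\,\M u(G'\times(s,t))\le C(h+d)^nd.
\]
In \textup{(b)} it is enough that $G\subset D$.
\end{lemma}

\begin{proof}
Both statements are affine invariant, so assume $B_1\subset G\subset B_n$.

For (a), let $\ell_0$ support $\psi$ at $x$, and suppose $d:=\psi(x)-u(x,t)>0$. If $\ell<0$ on $\overline G$ and $\ell(x)>-d$, then $\ell_0+\ell$ touches $u$ in $G\times(s,t)$. These planes have measure $d^{n+1}|(G-x)^\circ|/(n+1)$. The polar body $(G-x)^\circ$ has volume at least $c/\dist(x,\partial G)\ge c/\rho_G(x)$.

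For (b), planes touching in $G'\times(s,t)$ have $|p|\le2(h+d)$. For each $p$, the number $z$ lies in an interval of length $d$.
\end{proof}

Counting unit cubes gives two elementary bounds. If $G$ contains a unit ball and $\mu(X+[0,1]^{n+1})\le\Lambda$ for all $X$, then
\begin{equation}\label{count}
\mu(G\times(s,t))\le C\Lambda|G|(1+t-s).
\end{equation}
If $G$ contains a ball of radius $2\sqrt n$ and $\mu$ is periodic, then $\mu(G\times(-1,0])\ge c\bar\mu|G|$.

The next lemma controls the time variation of an entire solution by the volumes of sublevel sets.

\begin{lemma}\label{noloss}
Let $0\le\epsilon<1$, let $u$ be p-convex on $\R^n\times[s,t]$, and let $\phi$ be convex and coercive. Suppose that $S_H:=\{\phi<H\}$ satisfies
\[
|S_H|\,\M u(S_H\times(s,t))\le MH^{n+\epsilon}\quad\text{for}\quad H\ge H_0>0.
\]
Let $\psi$ be convex, with $0\le\psi\le u(\cdot,s)$ and $\max\{\psi,u(\cdot,t)\}\ge\phi$. Assume that for each $\lambda\in(0,1)$ we have $u(\cdot,t)\ge\lambda\psi$ outside some compact set. Then
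\[
u(\cdot,t)\ge(1-\beta)\psi-\beta H\quad\text{whenever}\quad H\ge H_0,\quad\beta:=C(MH^{\epsilon-1})^{\frac1{n+1}}\le1.
\]
The constant $C=C(n,\epsilon)$ is bounded when $\epsilon$ stays away from $1$.
\end{lemma}

\begin{proof}
Put $b_j:=C(n)(M(2^jH)^{\epsilon-1})^{1/(n+1)}$. Suppose that $u(\cdot,t)\ge\lambda\psi$ outside $S_{2^jH}$, where $0\le\lambda\le1$. Lemma \ref{alex}(a) gives
\[
u(\cdot,t)\ge\lambda\psi-b_j2^jH\quad\text{in}\quad\R^n.
\]
At a point outside $S_{2^{j-1}H}$, either $\psi\ge2^{j-1}H$ or $u(\cdot,t)\ge\phi>\psi$. In both cases $u(\cdot,t)\ge(\lambda-2b_j)\psi$ there. Choose $C$ so that $\beta>2\sum_{j\ge0}b_j$. Start with $\lambda$ close to $1$ and $j$ large, and descend to $j=0$.
\end{proof}

Let $u$ be p-convex on $\R^n\times I$ with $0\in I$. We call $u$ \emph{tame} if $\phi:=u(\cdot,0)$ is nonnegative and coercive, and $u(x,t)/\phi(x)\to1$ as $|x|\to\infty$ for each $t\in I$.

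Suppose that $u$ is tame and that unit cubes have $\M u$-measure at most $\Lambda$. Suppose also that, for $H\ge H_0$, the set $S_H$ contains a unit ball and $|S_H|^2\le MH^{n+\epsilon}$. Apply \eqref{count} and Lemma \ref{noloss} between the times $0$ and $t$, with $\psi$ the value of $u$ at the earlier time. For $T\ge1$, $|t|\le T$ and $H\ge H_0$ we get
\begin{equation}\label{tight}
|u(\cdot,t)-\phi|\le2\beta(\phi+H)\quad\text{if}\quad\beta:=C(M\Lambda TH^{\epsilon-1})^{\frac1{n+1}}\le\tfrac12.
\end{equation}

\begin{lemma}\label{compact}
Let $I=\R$ or $[0,\infty)$. Let $\M u_k=\mu_k$ in $\R^n\times I$, where $\mu_k\rightharpoonup\mu$ in $\R^{n+1}$ and $\mu$ charges no time slice. Suppose that $\phi_k:=u_k(\cdot,0)\ge(c|x|-C)_+$, and that for all $\sigma,T>0$,
\[
|u_k(\cdot,t)-\phi_k|\le\sigma\phi_k+C_{\sigma,T}\quad\text{for}\quad t\in I,\ |t|\le T,
\]
with constants independent of $k$. If the $\phi_k$ are locally uniformly bounded in an open convex set $D$, then a subsequence of $u_k$ converges locally uniformly in $D\times I$ to a solution of $\M u=\mu$.
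\end{lemma}

\begin{proof}
Consider times $s<t$ in $I\cap[-T,T]$. We have $u_k\ge-C_T$. Given $\sigma\in(0,1)$, we also have $u_k(\cdot,t)\ge(1-\sigma)u_k(\cdot,s)$ on $\partial B_R$ for all large $R$, uniformly in $k,s,t$. Lemma \ref{alex}(a) with $\psi=(1-\sigma)u_k(\cdot,s)-\sigma C_T$ gives, in $B_R$,
\[
0\le u_k(\cdot,s)-u_k(\cdot,t)\le\sigma(u_k(\cdot,s)+C_T)+C\big(R^n\mu_k(B_R\times(s,t))\big)^{\frac1{n+1}}.
\]
The last term is uniformly small when $t-s$ is small and $k$ is large, because $\mu$ charges no time slice. Convexity gives equicontinuity in $x$, so the Arzel\`a-Ascoli theorem applies.
\end{proof}

\section{proof of Theorem \ref{existence}}\label{secex}

We first deduce the theorem from Lemma \ref{smooth} and Corollary \ref{smpcor}. These are proved afterwards, independently of the theorem.

\begin{proof}[Proof of Theorem \ref{existence}]
Write $q:=\frac12x'Ax$, and let $u=-\tau t+q+\xi$ be a solution with $\xi$ periodic. Then $\mu$ charges no time slice. As $R\to\infty$, the functions $R^{-2}u(Rx,R^2t)$ tend to $-\tau t+q$, and their measures tend to $\bar\mu\,dxdt$. Hence $\tau\det A=\bar\mu$. This argument also applies when $\tau=0$.

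We have $\xi_t\le\tau$ and $\xi_{ii}\ge-A_{ii}$ in the sense of distributions. By periodicity, the oscillation of $\xi$ is at most $\tau$ in $t$ and at most $A_{ii}$ in $x_i$. This gives the bound on $\osc\xi$, as in \cite{l90,yb}.

Given two periodic solutions, add a constant so that one touches the other from above. By Corollary \ref{smpcor} they agree on a period cell, hence everywhere.

For existence, first let $\mu$ have a smooth positive density. Let $\mathcal K$ be the set of $\Z^n$-periodic $\zeta$ such that $q+\zeta$ is convex. The smooth $\zeta$ with $A+D^2\zeta>0$ are dense in $\mathcal K$. For these, Lemma \ref{smooth} gives a solution $u^\zeta$ with initial value $q+\zeta$. By uniqueness, $u^\zeta-q$ is periodic in $x$. The map $\zeta\mapsto u^\zeta$ does not increase uniform distances, so it extends continuously to $\mathcal K$, and its values are generalized solutions.

By Schauder's theorem, the map $\zeta\mapsto u^\zeta(\cdot,1)-q-u^\zeta(0,1)$ has a fixed point in the compact convex set $\{\zeta\in\mathcal K:\zeta(0)=0\}$. Then $u^\zeta(\cdot,1)=u^\zeta(\cdot,0)-\tau'$ for some $\tau'\ge0$. Extending $u^\zeta+\tau't$ periodically from $0\le t\le1$ gives a solution in $\R^{n+1}$. By the first paragraph, $\tau'=\tau$.

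For general $\mu$, solve with the densities $(1-\frac1k)\chi_k*\mu+\frac1k\bar\mu$, and normalize by $\min\xi_k=0$. The $\xi_k$ are uniformly bounded, so Lemma \ref{compact} gives the solution.
\end{proof}

\begin{lemma}\label{smooth}
Let $f$ be smooth and bounded together with all its derivatives, with $\inf f>0$. Let $\phi$ be smooth, with $D^2\phi\ge cI>0$ and with bounded derivatives of every order $\ge2$. Then $-u_t\det D_x^2u=f$, $u(\cdot,0)=\phi$, has a smooth solution on $\R^n\times[0,\infty)$. On each strip $\R^n\times[0,T]$, the function $u-\phi$ and its derivatives are bounded, and $D_x^2u\ge c_TI$. Two such solutions with the same $f$ satisfy $\sup|u-\tilde u|\le\sup|\phi-\tilde\phi|$.
\end{lemma}

\begin{proof}
The equation $u_t=-f/\det D_x^2u$ is parabolic, and it is concave in $D_x^2u>0$. Short-time existence for $u-\phi$ in H\"older spaces follows from the inverse function theorem. Let $w:=-u_t$, let $(u^{ij}):=(D_x^2u)^{-1}$, and let $e$ be a unit vector. Differentiating $\log w+\log\det D_x^2u=\log f$ gives
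\[
w_t=wu^{ij}w_{ij}+w(\log f)_t,\qquad (u_{ee})_t\le wu^{ij}(u_{ee})_{ij}-w(\log f)_{ee}.
\]
On bounded time intervals, the maximum principle bounds $w$ between positive constants, and then bounds $D_x^2u$ from above. The equation now bounds $D_x^2u$ from below. The Evans-Krylov and Schauder estimates \cite{lie} allow the solution to be continued for all time. The last assertion is the maximum principle for the linear equation satisfied by $u-\tilde u$.
\end{proof}

\begin{prop}\label{cauchy}
Let $\mu\ge0$ be a measure on $\R^{n+1}$ that charges no time slice and has bounded mass on unit cubes. Let $\phi\ge0$ be convex on $\R^n$, with $|\{\phi<H\}|^2=O(H^{n+\epsilon})$ for some $\epsilon\in[0,1)$. Then $\M u=\mu$, $u(\cdot,0)=\phi$, has a tame solution on $\R^n\times[0,\infty)$. It is the locally uniform limit of a subsequence of smooth solutions with right-hand sides $f_k:=\chi_k*\mu+1/k$.
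\end{prop}

\begin{proof}
The convex sets $S_H=\{\phi<H\}$ have finite volume, so they are bounded. Take $k$ so large that $B_1\subset S_k$. Let $\tilde\phi_k\ge0$ be a Lipschitz convex function equal to $\phi$ on $S_k$, and put
\[
\phi_k:=\chi_k*\big(\tilde\phi_k+k\dist(\cdot,S_k)^2\big)+|x|^2/k.
\]
Lemma \ref{smooth} gives a tame solution $u_k$ with data $f_k,\phi_k$. Also $\phi_k\to\phi$ locally uniformly, so the $\phi_k$ are uniformly coercive.

By Jensen's inequality, $\{\phi_k<H\}$ lies in $S_H$ if $H\le k$, and in $2\sqrt{H/k}\,S_k$ if $H>k$. So there is $H_0$ such that, for $H\ge H_0$ and all large $k$, this set contains $B_1$ and has squared volume at most $CH^{n+\epsilon}$. Hence \eqref{tight} holds for $u_k$ with uniform constants. Lemma \ref{compact} gives a limit, which is tame because it satisfies \eqref{tight}.
\end{proof}

This approximation yields Minkowski's inequality for generalized solutions.

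\begin{lemma}\label{minkowski}
Let $a,b$ be p-convex in an open cylinder, with $\M a=f\nu$ and $\M b=g\nu$ for a Radon measure $\nu$. Then $\M(a+b)\ge\big(f^{\frac1{n+1}}+g^{\frac1{n+1}}\big)^{n+1}\nu$.
\end{lemma}

\begin{proof}
The statement is local. We may assume that the cylinder contains $\overline{B_{2r}}\times[0,T]$ and that $a,b\ge0$ there. Let $\hat a:=\max\{a,K(|x|^2-r^2)\}$ for $|x|<2r$, and $\hat a:=K(|x|^2-r^2)$ otherwise. For large $K$ this function is p-convex on $\R^n\times[0,T]$, and it equals $a$ for $|x|<r$. Let $u$ be given by Proposition \ref{cauchy}, with initial value $\hat a(\cdot,0)$ and with the measure $\M\hat a$ extended by zero. Since $u$ is tame, $u(\cdot,T)$ is superlinear.

We claim that $u=\hat a$ for $t\le T$. For large $R$, the tangent planes of $\hat a(\cdot,0)$ at points of $\partial B_R$ lie strictly below $u$ on $\overline{B_{2r}}\times[0,T]$. Suppose that $u(x,T)<\hat a(x,0)$ for some $x\in\partial B_R$. Lower the tangent plane at $x$ slightly. Then all nearby planes touch $u$ outside the support of $\M u$, which is impossible. Thus $u=\hat a$ on $\partial B_R\times[0,T]$, and Lemma \ref{comparison} proves the claim.

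The same applies to $b$. As the limits are identified, the whole approximating sequences converge. So in $B_r\times(0,T)$ we have smooth p-convex $a_k\to a$ and $b_k\to b$, with $\M a_k\ge\chi_k*(f\nu)$ and $\M b_k\ge\chi_k*(g\nu)$ on compact subsets for large $k$. The function $\Psi(f,g):=(f^{1/(n+1)}+g^{1/(n+1)})^{n+1}$ is increasing, concave and homogeneous of degree one. Minkowski's determinant inequality and Jensen's inequality give
\[
\M(a_k+b_k)\ge\Psi\big(\chi_k*(f\nu),\chi_k*(g\nu)\big)\ge\chi_k*\big(\Psi(f,g)\nu\big).
\]
Let $k\to\infty$.
\end{proof}

Let $\CC$ be a bounded open convex cylinder, and let $F$ be continuous on $\overline\CC$. We say that $\ell$ touches $F$ at $(x,t)$ if $\ell\le F$ at all points of $\overline\CC$ with time at most $t$, with equality at $(x,t)$. The set $\PP_F(E)$ is defined accordingly.

\begin{lemma}\label{abp}
Let $\M a=\M b=\mu$ near $\overline\CC$, let $K>0$, and put $F:=a+K(a-b)$. Then $|\PP_F(E)|\le\mu(E)$ for every compact $E\subset\CC$.
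\end{lemma}

\begin{proof}
Let $U(\cdot,t)$ be the convex envelope of $\min_{s\le t}F(\cdot,s)$. Then $U$ is p-convex in $\CC$. With $\Sigma:=\{U=F\}\cap\CC$ we have $\PP_F(E)\subset\PP_U(E\cap\Sigma)$.

Now $U+Kb\le(1+K)a$, with equality on $\Sigma$. Hence $\M(U+Kb)\le(1+K)^{n+1}\mu$ on $\Sigma$. Write $\M U=f\nu$ and $\mu=g\nu$, where $\nu:=\M U+\mu$. Lemma \ref{minkowski} gives
\[
f^{\frac1{n+1}}+Kg^{\frac1{n+1}}\le(1+K)g^{\frac1{n+1}}\quad\nu\text{-a.e. on }\Sigma.
\]
Therefore $\M U\le\mu$ on $\Sigma$.
\end{proof}

We can now prove the strong maximum principle.

\begin{prop}\label{smp}
Let $u_1\ge u_2$ be p-convex in $\R^{n+1}$, with $\M u_1=\M u_2$ and $u_1(X_0)=u_2(X_0)$, where $X_0=(x_0,t_0)$. Let $\ell$ touch $u_1$ at $X=(x,t)$. If $\ell(x_0)>u_1(X_0)$ and $u_1(\cdot,t_0)-\ell$ is coercive, then $u_1(X)=u_2(X)$.
\end{prop}

\begin{proof}
Let $\mu:=\M u_1$, and note that $t<t_0$. Suppose that $u_1(X)>u_2(X)$. A coercive convex function grows at least linearly. So by lowering $\ell$ slightly and perturbing it, we find $R$ and a nonempty bounded open set $\mathcal O$ of planes $\ell'$ such that
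\[
\ell'<u_1(\cdot,t),\qquad\ell'<u_1(\cdot,t_0)\text{ outside }B_R,\qquad\ell'(x_0)>u_1(X_0),\qquad\ell'(x)>u_2(X).
\]
Put $N:=\overline{B_R}\times[t,t_0]$ and $Z:=N\cap\{u_1=u_2\}$. Consider $F:=u_1+K(u_1-u_2)$ on a cylinder $\CC\supset N$.

We have $F\ge u_1$, with equality at $X_0$. Hence each $\ell'\in\mathcal O$ touches $F$ at a point of $N$. At that point $u_1-u_2\le C/K$, with $C$ independent of $K$. Each plane in $\PP_{u_2}(Z)$ also touches $F$ in $Z$. Such a plane lies below $u_2(\cdot,t)$, so it is not in $\mathcal O$. Lemma \ref{abp} gives
\[
|\mathcal O|+\mu(Z)\le\mu\big(N\cap\{u_1-u_2\le C/K\}\big).
\]
The right side tends to $\mu(Z)$ as $K\to\infty$, a contradiction.
\end{proof}

\begin{cor}\label{smpcor}
Let $u_1\ge u_2$ be p-convex in $\R^{n+1}$, with $\M u_1=\M u_2$ and $u_1(X_0)=u_2(X_0)$. Suppose that $u_1+\tau t-\frac12x'Ax$ is bounded for some $\tau>0$ and $A>0$. Then $u_1=u_2$ on arbitrarily large balls of $\R^{n+1}$.
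\end{cor}

\begin{proof}
The slopes of $u_1$ are bounded on $B_R\times\R$, and $u_1\to\infty$ uniformly as $t\to-\infty$. So Proposition \ref{smp} applies at all points of $B_R\times(-\infty,-T)$ when $T$ is large.
\end{proof}

\section{asymptotic behavior along a sequence of scales}\label{secas}

In this section and the next, we multiply $u$ by a constant so that $\bar\mu=1$. We write $\phi:=u(\cdot,0)$ and $S_H:=\{\phi<H\}$.

\begin{lemma}\label{reduce}
Let $u$ solve \eqref{pma} in $\R^{n+1}_-$ and satisfy \textup{(i)} or \textup{(ii)}, with $0\le\epsilon<\frac2{n+1}$. After subtraction of a plane, $u$ extends to a tame solution in $\R^{n+1}$ with
\begin{equation}\label{vol}
\min\phi=0,\qquad|S_H|^2=O(H^{n+\epsilon}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_t$ be the set of $p$ such that $u(\cdot,t)-p\cdot x$ is coercive. It is the interior of the domain of the Legendre transform of $u(\cdot,t)$. So it is open and convex, and it decreases with $t$.

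We first show that, after subtraction of a plane, \eqref{vol} holds and $\Omega_s=\Omega_0$ for all $s<0$. This is clear under (ii), so assume (i). Then $\Omega_{-1}=\Omega_0$ because $\epsilon<1$. This set is nonempty because $\mu(\R^n\times(-1,0))>0$. Subtract a plane so that $0\in\Omega_0$ and $\min\phi=0$.

Let $p$ range over a bounded subset of $\Omega_0$, and put $h(p):=\max(p\cdot x-\phi)$. For $H\ge\max\{h(p),C\}$, the set $G:=\{\phi-p\cdot x<H\}$ contains $B_{4\sqrt n}$. Hence $R:=\sup_G|x|\le C|G|$. Lemma \ref{alex}(b) on the time interval $[-1,0]$ gives
\[
|G|^2\le C(H+R^\epsilon)^nR^\epsilon.
\]
For $p=0$ we have $R\le CH$, and \eqref{vol} follows. In general, since $(n+1)\epsilon<2$, we get
\begin{equation}\label{G}
R\le C|G|\le CH^{\frac n{2-\epsilon}}.
\end{equation}

Suppose that $\Omega_s\ne\Omega_0$. Then there are $p_j\in\Omega_0$ converging to some $\bar p\in\Omega_s\cap\partial\Omega_0$. We have $h_j:=h(p_j)\to\infty$. Otherwise \eqref{G} would show that $\phi-\bar p\cdot x$ has a nonempty bounded sublevel set, and so $\bar p\in\Omega_0$. On the other hand, $u(\cdot,s)\ge p_j\cdot x-C_1$ for a fixed $C_1>0$. Lemma \ref{alex}(a) on $G\times(s,0)$, with $H=h_j$, together with \eqref{count} and \eqref{G}, gives
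\[
(h_j-C_1)^{n+1}\le C_s|G|^2\le C_sh_j^{\frac{2n}{2-\epsilon}}.
\]
This is impossible, because $\frac{2n}{2-\epsilon}<n+1$.

Now fix $s<0$. The function $u(\cdot,s)$ is the supremum of the planes $\ell\le u(\cdot,s)$ with slopes in $\Omega_s=\Omega_0$. For each of them, $\ell_+\le\phi$ near infinity, so Lemma \ref{noloss} applies with $t=0$ and $\psi=\ell_+$. Taking the supremum gives $\phi\ge(1-\beta)u(\cdot,s)-\beta H$, where $\beta\to0$ as $H\to\infty$. Thus $u$ is tame in $\R^{n+1}_-$. By the equation and periodicity, $\mu$ charges no time slice. So Proposition \ref{cauchy} extends $u$ to $t>0$.
\end{proof}

We use two classical theorems. The first says that an entire convex Alexandrov solution of $\det D^2U=1$ is a quadratic polynomial (J\"orgens, Calabi, Pogorelov, Caffarelli; see \cite{cl03}). The second says that a nonnegative solution of $w_t=w_{pp}$ in $\R^2$ has the form $\int e^{\lambda p+\lambda^2t}d\nu(\lambda)$ with $\nu\ge0$ (Widder \cite{wid}).

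\begin{prop}\label{flat}
For every $\delta>0$ there is $\epsilon(n,\delta)\in(0,1]$, with $\epsilon(1,\delta)=1$, having the following property. Let $u$ be a tame solution of \eqref{pma} in $\R^{n+1}$ satisfying \eqref{vol} with $\epsilon<\epsilon(n,\delta)$. Then there are $P\in\Q$ and $h>0$, with $\kappa(P)/h$ arbitrarily small, such that
\begin{equation}\label{flatness}
|u-P|\le\delta h\quad\text{in}\quad\CC_h(P).
\end{equation}
\end{prop}

\begin{proof}
Suppose not. Then there are tame solutions $u^{(k)}$, each with its own periodic measure, and numbers $\eta_k\in(0,1)$, such that \eqref{flatness} fails for $u^{(k)}$ whenever $\kappa(P)/h\le\eta_k$. Moreover $u^{(k)}$ satisfies \eqref{vol} with an exponent smaller than some $\epsilon_k\in(0,1)$. If $n\ge2$ we can take $\epsilon_k\to0$. If $n=1$ we take $u^{(k)}$ and $\epsilon_k$ independent of $k$.

\textbf{Step 1: The blow-down limit.} For fixed $k$, the positive continuous function $|S_H|^2H^{-n-\epsilon_k}$ associated with $u^{(k)}$ tends to $0$. So there are arbitrarily large $H_k$ at which it attains its maximum over $[H_k,\infty)$. By John's lemma there is a linear map $L_k$ such that $L_k^{-1}S_{H_k}$ contains the origin and a unit ball, and lies in $B_{2n}$. Put
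\[
T_k:=H_k^{n+1}(\det L_k)^{-2},\qquad u_k(x,t):=H_k^{-1}u^{(k)}(L_kx,T_kt),\qquad\phi_k:=u_k(\cdot,0).
\]
The sets $S_H$ exhaust $\R^n$, and $|S_H|^2=o(H^{n+1})$. Hence we can take $H_k$ so large that
\begin{equation}\label{small}
\|L_k^{-1}\|^2+T_k^{-1}\le\eta_k/k.
\end{equation}
The measures $\mu_k:=\M u_k$ have mean density one, and their period cells shrink to a point. So $\mu_k\rightharpoonup dxdt$, and unit cubes have bounded mass. By the choice of $H_k$,
\[
|\{\phi_k<H\}|^2\le C(n)H^{n+\epsilon_k}\quad\text{for}\quad H\ge1.
\]
Also $\phi_k\ge c|x|-C$. Thus \eqref{tight} holds for $u_k$ with uniform constants. Taking $\beta=\frac12$ there gives
\begin{equation}\label{lower}
u_k(\cdot,t)\ge-Ct^{\frac1{1-\epsilon_k}}\quad\text{for}\quad t\ge1.
\end{equation}

We use the standard facts on epigraphical convergence of convex functions \cite[Chapters 7 and 11]{rw}. Along a subsequence there is a nonempty open convex set $D$ such that $\phi_k$ converges locally uniformly in $D$ and tends to $+\infty$ locally uniformly outside $\overline D$. By Lemma \ref{compact}, a further subsequence of $u_k$ converges locally uniformly in $D\times\R$. For the rest of the proof $u$ denotes this limit. It satisfies $\M u=dxdt$.

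For each $t$, the functions $u_k(\cdot,t)$ are uniformly coercive and tend to $+\infty$ outside $\overline D$. So their minima converge to $\inf_Du(\cdot,t)$. For $a>\inf_Du(\cdot,t)$, the sets $\{u_k(\cdot,t)<a\}$ converge in the Hausdorff distance to $G:=\{x\in D:u(x,t)<a\}$. If $u(\cdot,s)\ge a$ in $D$, we can therefore pass to the limit in Lemma \ref{alex}(a) and get
\begin{equation}\label{alexlim}
(a-u(x,t))^{n+1}\le C\rho_G(x)|G|^2(t-s)\quad\text{for}\quad x\in G.
\end{equation}

It suffices to find $P\in\Q$ and $h>0$ such that
\begin{equation}\label{goal}
\overline{\CC_h(P)}\subset D\times\R,\qquad|u-P|\le\delta h/2\quad\text{in}\quad\CC_h(P).
\end{equation}
Indeed, for large $k$ the function $u^{(k)}$ then satisfies \eqref{flatness} with the polynomial $H_kP(L_k^{-1}x,t/T_k)\in\Q$ and the height $hH_k$. By \eqref{small}, this contradicts the choice of $\eta_k$.

\textbf{Step 2: $u$ is concave in $t$.} Fix $s<0<T$ and $c>0$. Take $r_1,r_2>0$ and $\lambda\in(0,1)$ with $\lambda(r_1+r_2)>2$. Define
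\[
\tilde u_k(x,t):=\frac\lambda2\sum_{i=1}^2u_k\big(x,s+r_i^{n+1}(t-s)\big)-c,
\]
and define $\tilde u$ from $u$ in the same way. All sets in this step are taken in $s<t<T$. At $t=s$ we have $\tilde u_k<u_k$. By \eqref{tight}, $\phi_k$ is bounded on $E_k:=\{u_k<\tilde u_k\}$, uniformly in $k$. So Lemma \ref{comparison} gives $\M\tilde u_k(E_k)\le\mu_k(E_k)$.

Every compact subset of $\{u<\tilde u\}$ lies in $E_k$ for large $k$. The $E_k$ are uniformly bounded, and up to a null set their limit points lie in the bounded set $\{u\le\tilde u\}$, since $|\partial D|=0$. By Lemma \ref{minkowski} and weak convergence,
\[
\Big(\frac{\lambda(r_1+r_2)}2\Big)^{n+1}|\{u<\tilde u\}|\le\M\tilde u(\{u<\tilde u\})\le|\{u\le\tilde u\}|.
\]
For all but countably many $c$ the set $\{u=\tilde u\}$ is null, and then $u\ge\tilde u$. Let $c\to0$, $\lambda\to1$ and $r_1+r_2\to2$. We find that $r\mapsto u(x,s+r^{n+1})$ is concave for $r>0$. Letting $s\to-\infty$ shows that $u(x,\cdot)$ is concave.

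\textbf{Step 3: A second blow-down, when $n\ge2$.} The function $g(t):=-\inf_Du(\cdot,t)$ is convex and nondecreasing, with $g(0)=0$. Since $\epsilon_k\to0$, \eqref{lower} shows that $m:=\lim_{t\to\infty}g(t)/t$ is finite. Each $-u(x,\cdot)$ is convex and lies below $g$. Hence $0\le-u_t\le m$. Also $m>0$, because $\M u\ne0$.

For $T\ge1$ put $u^T(x,t):=T^{-1}u(L_Tx,Tt/m)$, where $L_T$ is linear with $(\det L_T)^2=mT^n$. Then $\M u^T=dxdt$, \eqref{alexlim} holds for $u^T$, and $0\le-u^T_t\le1$. For $t\ge0$ we have $\inf u^T(\cdot,t)\ge-t$, and this infimum tends to $-t$ as $T\to\infty$. For $t\ge0$ and $h>0$ set
\[
G_h(t):=\{u^T(\cdot,t)<h-t\}.
\]
Lemma \ref{alex}(b) on $[t-h,t]$ gives $|G_h(t)|^2\le Ch^n$. The origin lies in the closure of $G_1(0)$, so we can choose $L_T$ with $G_1(0)\subset B_C$. Then $u^T(\cdot,0)\ge c|x|-C$.

Fix $t=2^j$, and take $T$ so large that $G_{1/2}(t)\ne\emptyset$. For $1\le h\le t$ and $x\in G_{h/2}(t)$, estimate \eqref{alexlim} with $s=t-h$ gives
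\[
h^n\le C\rho_{G_h(t)}(x)|G_h(t)|^2.
\]
It follows that
\[
|G_1(t)|\ge c,\qquad G_h(t)\supset G_{h/2}(t)+c\big(G_{h/2}(t)-G_{h/2}(t)\big),
\]
with $c=c(n)$. Since $G_1(t)\subset G_1(0)\subset B_C$, the set $G_1(t)$ contains a ball of radius $c'(n)$ centered in $B_C$. By iteration, $G_t(t)$ contains the concentric ball of radius $c'(1+2c)^j$. On that ball $0\le u^T(\cdot,0)\le t$.

As $j$ is arbitrary, the domains of $u^T$ exhaust $\R^{n+1}$, and the $u^T$ are locally bounded as $T\to\infty$. A subsequence converges locally uniformly to a p-convex function $U$ on $\R^{n+1}$. It is coercive in $x$, and
\[
\M U=dxdt,\qquad0\le-U_t\le1,\qquad\min U(\cdot,t)=-t\quad\text{for}\quad t\ge0.
\]

\textbf{Step 4: $U\in\Q$.} Put $u_1:=U+1$ and $u_2(x,t):=U(x,t-1)$, so that $u_1\ge u_2$. For $j\ge1$ let $x_j$ minimize $U(\cdot,j)$. Then $u_1(x_j,j)=u_2(x_j,j)=1-j$. The $x_j$ are bounded, because $U(x_j,0)\le0$.

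The domain of the Legendre transform of $U(\cdot,t)$ is a convex set independent of $t$. So almost every plane $\ell$ touching $u_1$ has its slope in the interior of this set. For such a plane, $u_1(\cdot,j)-\ell$ is coercive, and $\ell(x_j)>1-j$ for large $j$. Proposition \ref{smp} now gives
\[
|\{u_1>u_2\}|=\M u_1(\{u_1>u_2\})=0.
\]
Hence $u_1\equiv u_2$, and so $U(x,t)=U(x,0)-t$. Then $\det D^2U(\cdot,0)=1$ in the Alexandrov sense, and $U\in\Q$. Since $u^T\to U$ uniformly on $\overline{\CC_1(U)}$ along a subsequence, scaling back gives \eqref{goal}.

\textbf{Step 5: The case $n=1$.} The volume bound and \eqref{tight} show that the $u_k(\cdot,t)$ are uniformly superlinear. So their Legendre transforms $v_k(p,t)$ converge to the Legendre transform $v(p,t)$ of $u$, which is finite. By Step 2, $v$ is convex in each variable, hence continuous. The convergence is locally uniform, since $v_k$ is convex in $p$ and monotone in $t$.

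Let $a<b$ and $s<t$. The planes with slopes in $(a,b)$ that touch $u_k$ at a time in $(s,t)$ have measure $\int_a^b(v_k(p,t)-v_k(p,s))dp$. This number lies between the $\mu_k$-measures of the two sets
\[
\{\partial_p^+v_k(a,r)<x<\partial_p^-v_k(b,r)\},\qquad\{\partial_p^-v_k(a,r)\le x\le\partial_p^+v_k(b,r)\},
\]
both taken in $s<r<t$. Subdifferentials are upper semicontinuous under locally uniform convergence. So for almost all $a,b$ we obtain
\[
\int_a^b\big(v(p,t)-v(p,s)\big)dp=\int_s^t\big(v_p(b,r)-v_p(a,r)\big)dr.
\]
Thus $v_t=v_{pp}$ in $\R^2$, and $v_t\ge0$. By \eqref{lower}, $v(0,t)$ grows at most polynomially as $t\to\infty$. Widder's formula then forces $v_t$ to be constant. The constant is positive, since $D$ is not a point. Hence $D=\R$ and $u\in\Q$, which gives \eqref{goal}.
\end{proof}

\section{proof of Theorem \ref{liouville}}\label{secli}

We first show that \eqref{flatness} improves on smaller cylinders, as long as the error is larger than the periodic corrector.

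\begin{lemma}\label{improve}
There are $\delta_*,\theta\in(0,\frac18)$ and $N\ge1$, depending only on $n$, with the following property. Let $u$ solve \eqref{pma} in $\R^{n+1}$ and satisfy \eqref{flatness}, where $N\kappa(P)/h\le\delta\le\delta_*$. Then there is $\tilde P\in\Q$ such that
\[
|u-\tilde P|\le\tfrac12\delta\theta h\quad\text{in}\quad\CC_{\theta h}(\tilde P),
\]
and whose coefficients satisfy $e^{-N\delta}A\le\tilde A\le e^{N\delta}A$ and $e^{-N\delta}\tau\le\tilde\tau\le e^{N\delta}\tau$.
\end{lemma}

\begin{proof}
The constant $\theta$ is fixed in Step 3. Suppose that the assertion fails with $N=k$ and $\delta_*=1/k$ for all large $k$. Subtract the affine part of $P$ and rescale, so that $h=1$ and $P=\frac12|x|^2-t$. This changes the lattice, but it preserves $\Q$. We obtain solutions of $\M u_k=\mu_k$ and numbers $\delta_k\to0$ such that
\[
g_k:=(u_k-P)/\delta_k\quad\text{satisfies}\quad|g_k|\le1\quad\text{in}\quad\CC:=\CC_1(P).
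\]
Theorem \ref{existence}, applied before rescaling, has the following consequence.
\begin{equation}\label{corr}
\begin{gathered}
\text{If $\tilde P\in\Q$ has $\tilde\tau\le2$ and $\tilde A\le2I$, then}\\
\text{$\M(\tilde P+\xi)=\mu_k$ for some $\xi$ with $|\xi|\le2\delta_k/k$.}
\end{gathered}
\end{equation}
Let $\psi_k$ be this solution for $\tilde P=P$. Since $\psi_k\to P$, we have $\mu_k\rightharpoonup dxdt$.

Along a subsequence, the graphs of $g_k$ over $\overline\CC$ converge in the Hausdorff distance. Let $\overline g(X)$ and $\underline g(X)$ be the largest and the smallest value of the limit set over $X$. These functions are upper and lower semicontinuous, respectively.

\textbf{Step 1: $\overline g$ is a viscosity subsolution, and $\underline g$ a viscosity supersolution, of the heat equation in $\CC$.} Suppose that the first statement fails at $X_0$. Take the Taylor polynomial of parabolic degree two of the test function. Add a small multiple of $|x-x_0|^2+t_0-t$, and subtract a smaller constant. We obtain a polynomial $\varphi$ with $\varphi_t>\Delta\varphi$ and $\varphi(X_0)<\overline g(X_0)$, such that $\varphi>\overline g$ on the parabolic boundary of a small open cylinder containing $X_0$.

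For large $k$ we can write $P+\delta_k\varphi=\lambda_kP_k$, where $P_k\in\Q$ and
\[
\lambda_k^{n+1}=1+\delta_k(\Delta\varphi-\varphi_t)+O(\delta_k^2)<1.
\]
Let $\xi_k$ be given by \eqref{corr} for $P_k$. The function $\lambda_k(P_k+\xi_k)=P+\delta_k\varphi+o(\delta_k)$ has measure at most $\mu_k$, and it lies above $u_k$ on that parabolic boundary. By Lemma \ref{comparison} it lies above $u_k$ in the cylinder. This gives $\overline g(X_0)\le\varphi(X_0)$, a contradiction. The proof for $\underline g$ is symmetric.

\textbf{Step 2: $\overline g=\underline g$ almost everywhere.} Fix a closed cube $W\subset\CC$ and a small $\sigma>0$. With $K:=\sigma/\delta_k>1$, put
\[
F_k^+:=u_k+(K-1)(u_k-\psi_k),\qquad F_k^-:=\psi_k+K(\psi_k-u_k).
\]
Then $F_k^\pm=P\pm\sigma g_k+o(1)$ uniformly on $\overline\CC$.

If $\ell$ touches $P$ at $(y,s)\in W$, then $P-\ell=\frac12|x-y|^2+s-t$. Since $|F_k^\pm-P|\le2\sigma$, the plane $\ell$ touches $F_k^\pm$, and it does so only in the closed $C\sqrt\sigma$-neighborhood $W_\sigma$ of $W$. Let $\Sigma_k^\pm\subset W_\sigma$ be the compact sets of all these touching points. Lemma \ref{abp} gives $\mu_k(\Sigma_k^\pm)\ge|\PP_P(W)|=|W|$. Hence the compact set $\Sigma$ of subsequential limits of points $X_k\in\Sigma_k^+\cap\Sigma_k^-$ satisfies
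\[
|\Sigma|\ge\limsup_{k\to\infty}\mu_k(\Sigma_k^+\cap\Sigma_k^-)\ge2|W|-|W_\sigma|.
\]

Let $X_0\in\Sigma$, and let $\ell^\pm$ be limits of the corresponding touching planes. Then $\ell^++\ell^-=2P$ at $X_0$. For $t<t_0$ we have $P+\sigma\underline g\ge\ell^+$ and $P-\sigma\overline g\ge\ell^-$, and so
\[
0\le\sigma(\overline g-\underline g)\le2P-\ell^+-\ell^-.
\]
The right side is continuous and vanishes at $X_0$. Therefore $\overline g-\underline g$ vanishes at each of its Lebesgue points in $\Sigma$. Letting $\sigma\to0$ proves the claim.

\textbf{Step 3: Conclusion.} A bounded upper semicontinuous viscosity subsolution of the heat equation obeys comparison with caloric functions. So it is at most its volume mean over small heat balls \cite{wat}. The reverse inequality holds for supersolutions. By Step 2, $\overline g\le\underline g$ everywhere in $\CC$. Thus $g_k$ converges locally uniformly to a caloric function $g$ with $|g|\le1$.

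Let $\varphi$ be the Taylor polynomial of $g$ at the origin of parabolic degree two. Its coefficients are bounded by $C(n)$, and $\varphi_t=\Delta\varphi$. Fix $\theta=\theta(n)$ so that
\[
|g-\varphi|\le C(n)\theta^{3/2}\le\theta/4\quad\text{in}\quad\CC_{2\theta}(P).
\]
Changing the coefficient of $t$ in $P+\delta_k\varphi$ by $O(\delta_k^2)$ gives an element $\tilde P$ of $\Q$. For large $k$ it has all the required properties, a contradiction.
\end{proof}

Decrease $\delta_*$ so that $e^{4N\delta_*}\le2$, and define
\[
\epsilon_n:=\min\Big\{\epsilon(n,\delta_*),\frac2{n+1}\Big\}.
\]
In particular $\epsilon_1=1$.

\begin{prop}\label{bounded}
Let $u$ be a tame solution of \eqref{pma} in $\R^{n+1}$ satisfying \eqref{vol} with $\epsilon<\epsilon_n$. Then $u-P$ is bounded for some $P\in\Q$.
\end{prop}

\begin{proof}
By Proposition \ref{flat}, there are pairs $(P_0,h_0)$ satisfying \eqref{flatness} with $\delta=\delta_*$ and with $\kappa(P_0)/h_0$ arbitrarily small. Since $\kappa\ge n+1$ on $\Q$, the height $h_0$ is then arbitrarily large. We construct $P_i\in\Q$ inductively, writing
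\[
h_i:=\theta^ih_0,\qquad\eta_i:=N\kappa(P_i)/h_i,\qquad\delta_i:=\max\{2^{-i}\delta_*,\eta_i\},
\]
so that
\begin{equation}\label{iter}
|u-P_i|\le\delta_ih_i\le2^{-i}h_i+N\kappa(P_i)\quad\text{in}\quad\CC_{h_i}(P_i).
\end{equation}
As long as $\eta_i\le\delta_*$, Lemma \ref{improve} gives $P_{i+1}$. We have $2\eta_i\le\eta_{i+1}\le2\eta_i/\theta$, so \eqref{iter} persists.

Let $J$ be the last index with $\eta_J\le\delta_*$. Then $\sum_{i\le J}\delta_i\le4\delta_*$, and hence
\[
\kappa(P_i)\le2\kappa(P_J)\le2h_J\quad\text{for}\quad i\le J.
\]
Also $\eta_J\ge\theta\delta_*/2$. So either $\tau_J$ or an eigenvalue of $A_J$ is at least $c(n)h_J$. Along the corresponding axis we find points $\pm Y\in\overline{\CC_{h_J}(P_J)}$, with $|Y|\le C(n)$, such that the oscillation of $P_J$ on $\{0,\pm Y\}$ is at least $h_J/2$. By \eqref{iter},
\[
h_J\le4\osc_{\{|X|\le C(n)\}}u.
\]
Thus $h_J$ and all the $\kappa(P_i)$, $i\le J$, are bounded by a constant $C_u$ independent of the initial pair. Since $\tau_i\det A_i=1$, the $\tau_i$ and the eigenvalues of $A_i$ lie in a fixed compact subset of $(0,\infty)$.

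Given $R\ge2$, take $h_0$ very large. Choose $i\le J$ with $C_uR^2\le h_i\le C_uR^2/\theta$. Then $i\to\infty$ as $h_0\to\infty$. So \eqref{iter} provides $P^R\in\Q$ with
\[
|u-P^R|\le1+NC_u\quad\text{in}\quad B_R\times(-R^2,R^2).
\]
The coefficients of $P^R$ are bounded, and a subsequence converges to the required $P\in\Q$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Clearly (iii) implies (i) and (ii). Assume (i) or (ii). By Lemma \ref{reduce} and Proposition \ref{bounded}, $u$ extends to a solution $P+\xi$ in $\R^{n+1}$, with $P\in\Q$ and $\xi$ bounded. For $z\in\Z^{n+1}$, the function $P+\xi(\cdot+z)$ differs from $u(\cdot+z)$ by a plane, so it is also a solution.

Fix $e\in\Z^{n+1}$, and let $\alpha:=\sup(\xi(\cdot+e)-\xi)$. Take a maximizing sequence $X_k$. After passing to a subsequence, there are $z_k\in\Z^{n+1}$ with $X_k-z_k\to X_0$. By Lemma \ref{compact} we may also assume that $\xi(\cdot+z_k)\to\xi_\infty$ locally uniformly. Then
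\[
P+\xi_\infty+\alpha\ge P+\xi_\infty(\cdot+e),
\]
with equality at $X_0$, and both sides solve \eqref{pma}. By Corollary \ref{smpcor}, $\xi_\infty(\cdot+e)-\xi_\infty=\alpha$ on arbitrarily large balls. Since $\xi_\infty$ is bounded, $\alpha=0$. Applying this to $e$ and $-e$ gives $\xi(\cdot+e)=\xi$. Undoing the normalization $\bar\mu=1$ gives (iii).
\end{proof}

\section{proof of Theorem \ref{sharp}}\label{secsh}

\begin{proof}[Proof of (a)]
The function $v:=\frac12p^2+t+e^{p+t}$ satisfies $v_t=v_{pp}$. Hence
\[
u(x,t):=\sup_{p\in\R}\big(px_1-v(p,t)\big)+\tfrac12(x_2^2+\cdots+x_n^2)
\]
is a smooth solution. At the maximizing $p$ we have $x_1=p+e^{p+t}$ and $-u_t=1+e^{p+t}$. For $t\le0$ this gives $1\le-u_t\le2+|x_1|$. Also $u(x,-1)-u(x,0)\to\infty$ as $x_1\to\infty$, so (iii) fails.
\end{proof}

\begin{proof}[Proof of (b)]
\textbf{Step 1: Reduction to a planar system.} For $\gamma\in[0,1]$ put
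\[
m:=2-\frac\gamma n,\qquad m_0:=\frac{2n}{n+1}<m,\qquad b:=\frac1{m-\gamma}.
\]
We look for $u=(-t)^{mb}\Phi(r)$, where $r=|x|(-t)^{-b}$. In terms of $y:=r\Phi'/\Phi$ and $q:=r\Phi''/\Phi'$, the equation becomes
\begin{equation}\label{profile}
b(m-y)y^nq\,\Phi^{n+1}=r^{2n}.
\end{equation}
Let a dot denote $d/d\log r$. We obtain
\begin{equation}\label{system}
\dot y=y(1-y+q),\qquad\dot q=q\big(n(1-q)-E\big),\qquad E:=\frac{y(m-1-q)}{m-y}.
\end{equation}
Conversely, an orbit in the triangle $\mathcal T:=\{y>1,\ y-1<q<m-1\}$ gives a solution of \eqref{profile}. It is obtained by integrating $\dot\Phi=y\Phi$ with a suitable constant. Direct computation gives
\begin{equation}\label{E}
\frac{d\log((m-y)\Phi)}{d\log r}=E,\qquad\dot E=\frac{yq}{m-y}(E-\gamma)+E\big(1-E-(n-1)q\big).
\end{equation}

The point $(1,0)$ is a saddle of \eqref{system}, with eigenvalues $-1$ and $n-1$. We follow the unstable orbit that enters $\mathcal T$ tangentially to the line $q=n(y-1)$. It depends continuously on $\gamma$, and $y$ increases along it in $\mathcal T$.

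On the top side $q=m-1$ we have $\dot q=\gamma q$. On the diagonal $q=y-1$ we have $E=y$, $\dot y=0$ and $\dot q=(n+1)q(m_0-y)$. So the orbit can leave $\mathcal T$ through the top only if $\gamma>0$, and through the diagonal only where $y>m_0$. Both kinds of exit are transversal, so each occurs for a relatively open set of $\gamma$.

Suppose that the orbit does not exit. It then exists for all $r$, since $\dot y\le m(m-y)$. It converges either to the corner $(m,m-1)$ or to the rest point $(m_0,m_0-1)$. At this rest point the linearization has determinant $(n-1)m_0>m_0^2/4$ and trace
\[
-m_0+\frac{(m_0-1)\gamma}{m-m_0}\ge-m_0.
\]
Its eigenvalues are therefore nonreal or both positive, and no orbit can converge to it with $y$ increasing. So the orbit converges to the corner. In that case we call $\gamma$ \emph{admissible}.

\textbf{Step 2: Admissible parameters give solutions.} If $\gamma$ is admissible, then $\Phi=r^{m+o(1)}$ as $r\to\infty$. By \eqref{profile}, $m-y=r^{-1/b+o(1)}$. Hence
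\begin{equation}\label{asym}
\Phi\sim cr^m,\qquad(m-y)\Phi\sim c'r^\gamma\qquad\text{as}\quad r\to\infty.
\end{equation}
As $r\to0$ we have $y-1=O(r^{n-1})$, so $\Phi\sim c''r$. Thus $u$ extends to a p-convex function on $\R^{n+1}_-$, with $u(x,0)=c|x|^m$, $u(0,t)=0$, and
\[
0\le-u_t=b(-t)^{\gamma b}(m-y)\Phi\le C|x|^\gamma.
\]
The equation holds classically for $x\ne0$ and $t<0$. Planes touching $u$ on $\{x=0\}$ have $z=0$, so they form a null set. Hence $\M u=dxdt$. Since $u(0,t)\equiv0$, (iii) fails.

\textbf{Step 3: Shooting.} By Step 2 and Theorem \ref{liouville}, $\gamma=0$ is not admissible. So for $\gamma=0$ the orbit exits through the diagonal.

Let $\gamma=1$. Near the saddle, $E=1-\frac{n-m}{m-1}(y-1)+o(y-1)<1$ along the orbit. By \eqref{E}, $\dot E<0$ wherever $E=1$. So $E<1$ throughout, and there is no diagonal exit. If the orbit converged to the corner, \eqref{E} would eventually give $\dot E\le-(n-1)qE$, and so $E\to0$. This is incompatible with \eqref{asym} and the first identity in \eqref{E}. So the orbit exits through the top.

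By connectedness, the admissible parameters form a nonempty compact subset of $(0,1)$. Let $\gamma_n$ be the smallest one.

Finally, fix $\gamma\in(0,1)$ and let $n$ be large. In $\mathcal T$ we have $E<2$ and $0<\dot y<2q$. Hence $dq/dy\ge n\gamma/10-1>4$ wherever $1-q\ge\gamma/5$. So either the orbit exits through the top before reaching $y=\frac54<m_0$, or at $y=\frac54$ it satisfies $E\le5(1-q)<\gamma$. From then on $q>\frac14$, so \eqref{E} gives $\dot E<0$ wherever $E=\gamma$. Thus $E<\gamma$ persists, and there is no diagonal exit. By connectedness again, $\gamma_n\le\gamma$. This proves that $\gamma_n\to0$.
\end{proof}

\end{document}
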